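\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cF}{\mathscr F}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Asymptotic equivalence for regression with arbitrary random design
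and the exact order of the deficiencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare random design regression with Gaussian white noise in Le Cam's
sense. On a ball of a reproducing kernel Hilbert space with bounded kernel,
the two are asymptotically equivalent for every design distribution if and
only if the ball is totally bounded in the uniform norm. This includes
Sobolev balls of regularity $s>d/2$. If the design density on $[0,1]^d$ is
bounded above and below, the Le Cam distance on such Sobolev balls has the
exact order $n^{(d-2s)/(2d+4s)}$. The passage from regression to white noise
is polynomially more accurate: for $s\ne d$ its deficiency has the exact
order $n^{1/2-s/d}\vee n^{(d-4s)/(2d+4s)}$.
\end{abstract}

{\small\noindent{\it Key words and Phrases:} Le Cam deficiency, random
design, reproducing kernel, contraction, Gaussian mixture, lower bound.}

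\section{Introduction}

Many statements about nonparametric regression are first proved for Gaussian
white noise, where the likelihood is simple and the design has disappeared.
Le Cam's theory says when they may be carried back to the sampled model, and
the two deficiencies measure what is lost in either direction.
\citet{BL} opened the subject for deterministic design on an interval,
\citet{Carter} treated planar grids, and \citet{BCLZ} settled the univariate
random design. The basic multivariate theorem is due to \citet{Reiss}: for
uniformly distributed design on $[0,1]^d$ and periodic Sobolev balls of
regularity $s>d/2$, the Le Cam distance is $O(n^{(d-2s)/(2d+4s)})$.

In this paper we prove that this equivalence needs neither periodicity nor
any assumption on the design distribution. For regular designs we also find
the true size of both deficiencies. The proof of \citet{Reiss} rests on the
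translation symmetry of the uniform law and the Fourier basis.
\citet{Kroll} has carried the approach over to uniform design on spheres,
with tools from representation theory. \citet{JMR} admit design densities
bounded above and below, for additive regression functions with a moderately
growing number of components. On the negative side, \citet{BZ} show that
equivalence fails at smoothness $1/2$ in dimension one. Exact orders of
deficiencies are known for density estimation \citep{RSH}, and exact values
for linear models with unrestricted parameter \citep{Swensen}. We are not
aware of earlier matching bounds for nonparametric regression with random
design, nor of equivalence results for arbitrary multivariate designs.

Section \ref{SecContr} develops a transition by an explicit contraction,
whose error is controlled by a single variance computation. It leads to a
general bound for the Le Cam distance and to a characterisation of those
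balls in reproducing kernel Hilbert spaces on which equivalence holds for
all designs. Section \ref{SecExact} is devoted to Sobolev classes and design
densities bounded above and below. There the rate of \citet{Reiss} turns out
to be unimprovable for the passage from white noise to regression. For the
opposite passage we improve it by a power of $n$, for all $s>d/2$ and
$d\ge1$. The new rate is exact, except that at $s=d$ a gap of $n^\eps$
remains.

\section{Contractive approximation}\label{SecContr}

\subsection{General theory}

Let $\mu$ be a known probability measure on a standard Borel space $\cD$,
let $\sigma>0$ be known, and let $\cF$ be a class of real square-integrable
functions. For functions, $\norm\cdot$ and $\scapro\cdot\cdot$ refer to
$L^2(\mu)$. For vectors, $\abs\cdot_q$ is the $\ell^q$-norm and
$\abs\cdot=\abs\cdot_2$.

\begin{definition}
In the regression experiment $\E_n$ we observe $(X_i,Y_i)_{1\le i\le n}$,
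where
\[ Y_i=f(X_i)+\sigma\eps_i,\qquad f\in\cF, \]
and all variables $X_i\sim\mu$, $\eps_i\sim N(0,1)$ are independent.
\end{definition}

\begin{definition}
In the white noise experiment $\G_n$ we observe
\[ Z(h)=\scapro fh+\sigma n^{-1/2}\xi(h),\qquad h\in L^2(\mu), \]
where $f\in\cF$ and $\xi$ is a standard Gaussian white noise on $L^2(\mu)$.
\end{definition}

If $\mu$ has a Lebesgue density $p$, then $\G_n$ is the model
$dY=f\sqrt p\,dx+\sigma n^{-1/2}dB$. A \emph{transition} between two
experiments is a Markov kernel. Its \emph{error} at a function $g$ is the
total variation distance (the supremum over events) between the transformed
law and the target law when $g$ is the true function. The deficiency
$\delta(\E,\G)$ is the infimum, over transitions from $\E$ to $\G$, of the
maximal error on $\cF$. The Le Cam distance is
$\Delta(\E,\G)=\delta(\E,\G)\vee\delta(\G,\E)$; see \citet{LCY}. Two Gaussian
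shifts with covariance $\sigma^2n^{-1}\Id$ whose means are at distance $r$
have total variation distance
\begin{equation}\label{EqTV}
2\Phi\Big(\frac{\sqrt n\,r}{2\sigma}\Big)-1
\le\frac{\sqrt n\,r}{\sigma\sqrt{2\pi}}.
\end{equation}
We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $\sigma$ and on
the fixed parameters of the class and the design, and $a\sim b$ for
$a\lesssim b\lesssim a$.

Let $\mu_n$ be the empirical measure of the design, $\nu_n=\mu_n-\mu$ and
\[ Sg:=n^{-1/2}(g(X_1),\ldots,g(X_n)),\qquad\text{so that}\quad
E\abs{Sg}^2=\norm g^2. \]
Under $g$ we have $n^{-1/2}Y=Sg+\sigma n^{-1/2}\eps$. Every contraction
$U:\R^n\to L^2(\mu)$ that depends measurably on the design yields two
transitions.
\begin{itemize}
\item \emph{Forward.} Apply $U$ to $n^{-1/2}Y$, add independent Gaussian
noise of covariance $\sigma^2n^{-1}(\Id-UU^*)$ and discard the design. Given
the design, the result is a white noise observation with drift $USg$.
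\item \emph{Backward.} Draw the design, apply $U^*$ to $Z$ and add
independent Gaussian noise of covariance $\sigma^2n^{-1}(\Id-U^*U)$. Given
the design, the result has law $N(U^*g,\sigma^2n^{-1}\Id)$.
\end{itemize}
We therefore look for a contraction with $USg\approx g$ and
$U^*g\approx Sg$. The next lemma provides one for every realisation of the
design, however degenerate. Algebra of the same kind is used to represent
products of Householder reflections \citep{Puglisi}.

\begin{lemma}\label{LemContr}
Let $V\subset L^2(\mu)$ be finite-dimensional, $S_V:=S|_V$, and let
$T:V\to V$ satisfy $T+T^*=S_V^*S_V-\Id$. Then $\Id+T$ is invertible,
$U:=(\Id+T^*)^{-1}S_V^*$ is a contraction, and
\[ \norm{USg-g}\le2\norm{Tg},\qquad\abs{U^*g-Sg}\le\norm{Tg},\qquad g\in V.\]
\end{lemma}

\begin{proof}
Put $B=\Id+T$. From $\scapro{Bg}g=\frac12(\norm g^2+\abs{Sg}^2)$ we see that
$B$ is invertible with $\norm{B^{-1}}\le2$. Moreover,
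$B^*B=S_V^*S_V+T^*T\ge S_V^*S_V$, so that $U^*=S_VB^{-1}$ is a contraction.
Finally, $S_V^*S_V=B^*+T$ gives $US_V-\Id=(B^*)^{-1}T$, and
$U^*-S_V=S_VB^{-1}(\Id-B)=-U^*T$.
\end{proof}

Now fix mutually orthogonal finite-dimensional spaces $W_0,W_1,\ldots$ whose
closed span in $L^2(\mu)$ contains $\cF$. Let $\Psi_l$ be an orthonormal
basis of $W_l$ and $\Pi_l$ the orthogonal projection onto $W_l$. Put
$V_L=W_0\oplus\cdots\oplus W_L$ and $P_L=\Pi_0+\cdots+\Pi_L$. We assume that
there are finite numbers $\kappa_l\ge1$ with
$\sum_{\psi\in\Psi_l}\psi^2\le\kappa_l$ $\mu$-a.e., and we set
\[ D_l:=\kappa_0+\cdots+\kappa_l,\qquad
\norm g_*^2:=\sum_{l\ge0}D_l\norm{\Pi_lg}^2. \]
As in the Cholesky construction of \citet{Reiss}, a triangular operator keeps
the large coarse coefficients away from the fine levels. Our operator,
however, is linear in the empirical measure. Define $T:V_L\to V_L$ by
\begin{equation}\label{EqT}
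\scapro{Tg}\psi:=\nu_n(\psi u_l),\quad\psi\in W_l,\qquad
u_l:=\tfrac12\Pi_lg+\sum_{l<j\le L}\Pi_jg.
\end{equation}
For $\phi\in W_j$ and $\psi\in W_l$, the entry $\scapro{T\phi}\psi$ is
$\nu_n(\phi\psi)$ multiplied by $1$, $\frac12$ or $0$, according as $j>l$,
$j=l$ or $j<l$. Hence $T$ satisfies the hypothesis of Lemma \ref{LemContr}.
Furthermore,
\[ nE\norm{Tg}^2\le\sum_{l\le L}\sum_{\psi\in\Psi_l}\int\psi^2u_l^2\,d\mu
\le\sum_{l\le L}\kappa_l\sum_{j\ge l}\norm{\Pi_jg}^2=\norm g_*^2,
\qquad g\in V_L. \]
For a general $g\in L^2(\mu)$ the lemma gives
\begin{align*}
\norm{USg-g}&\le2\norm{TP_Lg}+\abs{S(g-P_Lg)}+\norm{g-P_Lg},\\
\abs{U^*g-Sg}&\le\norm{TP_Lg}+\abs{S(g-P_Lg)}.
\end{align*}
Applying \eqref{EqTV} conditionally on the design and taking expectations,
we obtain the following local estimate.

\begin{proposition}\label{PropLocal}
For all $n$ and $L$, the forward and the backward transition have at
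$g\in L^2(\mu)$ an error of at most
$\sigma^{-1}(\norm{P_Lg}_*+\sqrt n\,\norm{g-P_Lg})$.
\end{proposition}

Local estimates become global by the sample splitting of \citet{Nussbaum},
which \citet{JMR} also use. Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$.

\begin{lemma}\label{LemSplit}
For $i=1,2$ let a transition from $\E_{n_i}$ to $\G_{n_i}$ have error at most
$\omega_i(g)$ at $g$. Let $\hat f_1$ and $\hat f_2$ be estimators in
$\E_{n_1}$ and $\G_{n_2}$, respectively, with values in a finite-dimensional
space. Then
\[ \delta(\E_n,\G_n)\le\sup_{f\in\cF}E[\omega_2(f-\hat f_1)]
+\sup_{f\in\cF}E[\omega_1(f-\hat f_2)]. \]
Given transitions in the opposite direction, the same holds for
$\delta(\G_n,\E_n)$.
\end{lemma}

\begin{proof}
We have $\E_n=\E_{n_1}\otimes\E_{n_2}$, and $\G_n$ is equivalent to
$\G_{n_1}\otimes\G_{n_2}$ by sufficiency. We pass through
$\E_{n_1}\otimes\G_{n_2}$, changing one factor at a time. In each step the
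unchanged factor supplies an estimator $\hat f$. We subtract $\hat f$ from
the data of the other factor, apply the transition and add $\hat f$ again.
Conditionally on the unchanged factor, the error is that of the transition at
$f-\hat f$. It remains to integrate and to use the triangle inequality.
\end{proof}

\begin{theorem}\label{ThmGeneral}
For every $n\ge2$ and $m\ge0$,
\[ \Delta(\E_n,\G_n)\le\frac2\sigma\sup_{f\in\cF}\Big(\norm{f-P_mf}_*^2
+\frac{3D_m^2(\sigma^2+\norm f^2)}n\Big)^{1/2}. \]
In particular, asymptotic equivalence holds if $\cF$ is bounded in $L^2(\mu)$
and $\sup_{f\in\cF}\norm{f-P_mf}_*\to0$ as $m\to\infty$.
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. Estimate $\scapro f\psi$
for $\psi\in\Psi_l$, $l\le m$, by $n_1^{-1}\sum_{i\le n_1}Y_i\psi(X_i)$ in
$\E_{n_1}$ and by $Z(\psi)$ in $\G_{n_2}$. The estimates are unbiased, and
their variances on level $l$ sum to at most
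$3\kappa_l(\sigma^2+\norm f^2)/n$. Since $\sum_{l\le m}D_l\kappa_l\le D_m^2$,
both series estimators satisfy
\[ E\norm{f-\hat f}_*^2\le\norm{f-P_mf}_*^2+3D_m^2(\sigma^2+\norm f^2)/n. \]
Apply Lemma \ref{LemSplit} and Proposition \ref{PropLocal} with $L\ge m$ and
let $L\to\infty$ for fixed $n$. The truncation term vanishes uniformly on
$\cF$ because $\norm{f-P_Lf}^2\le\norm{f-P_mf}_*^2/D_{L+1}$ and
$D_L\to\infty$.
\end{proof}

\begin{remark}
For the uniform law on a $d$-dimensional torus or sphere, take dyadic blocks
of trigonometric functions or spherical harmonics. Then
$\kappa_l=\dim W_l\sim2^{ld}$ is admissible, and $\norm\cdot_*$ is equivalent
to the $H^{d/2}$-norm. The Le Cam distance is thus bounded by an estimation
risk in $H^{d/2}$. This explains the threshold $s>d/2$ in \citet{Reiss} and
\citet{Kroll}.
\end{remark}

\begin{remark}\label{RemConst}
The periodic Sobolev classes of \citet{Reiss} contain all constants. To treat
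a class $\cF+\R$ with $\sup_{f\in\cF}\norm f\le B$, we spend half of the data
of each pilot estimator on $\hat c$, the mean of the responses or $Z(1)$. By
Chebyshev's inequality, $\abs{\hat c-\int f\,d\mu}\le1$ outside an event of
probability $O(1/n)$. In that case $f-\hat c\in\cF':=\cF+[-B-1,B+1]$, and we
estimate $f-\hat c$ from the other half. Errors never exceed one. Hence every
bound that we derive for $\cF'$ from Lemma \ref{LemSplit} holds for $\cF+\R$,
up to a constant factor and an additional term $O(1/n)$.
\end{remark}

\subsection{Reproducing kernel Hilbert spaces}

The obstruction to equivalence is a signal that the design is likely to miss,
in the spirit of \citet{BZ}.

\begin{lemma}\label{LemTwo}
Suppose that $0,f\in\cF$, $\mu(f\ne0)\le1/(2n)$ and
$\tau:=\sqrt n\norm f/\sigma\le1$. Then $\delta(\E_n,\G_n)\ge\tau/30$.
\end{lemma}

\begin{proof}
In $\G_n$ the laws under $0$ and $f$ are at total variation distance
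$2\Phi(\tau/2)-1\ge\Phi'(1/2)\tau\ge0.35\,\tau$. Since $P(Sf\ne0)\le1/2$, the
Cauchy-Schwarz inequality gives $E\abs{Sf}\le\norm f/\sqrt2$. By \eqref{EqTV}
their distance in $\E_n$ is at most $\tau/(2\sqrt\pi)\le0.283\,\tau$.
Transitions do not increase total variation, so
$2\delta(\E_n,\G_n)\ge0.067\,\tau$.
\end{proof}

Let $\cH$ be a separable Hilbert space of measurable functions on $\cD$ with
a bounded reproducing kernel $K$, and write $K_x=K(x,\cdot)$.

\begin{theorem}\label{ThmRKHS}
For $\cF=\{f\in\cH:\norm f_\cH\le R\}$, $R>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta(\E_n,\G_n)\to0$ for every design distribution $\mu$;
\item[(ii)] $\cF$ is totally bounded in the norm
$\norm f_\infty=\sup_{x\in\cD}\abs{f(x)}$.
\end{enumerate}
In this case (i) also holds for $\cF+\R$.
\end{theorem}

\begin{proof}
Assume (ii). If $f_1,\ldots,f_r$ is an $\eps$-net of $\cF$, then
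\[ R\norm{K_x-K_y}_\cH=\sup_{f\in\cF}\abs{f(x)-f(y)}
\le2\eps+\max_i\abs{f_i(x)-f_i(y)}. \]
Consequently $\{K_x:x\in\cD\}$ is totally bounded in $\cH$.

Fix $\mu$. The operator $C=\int K_x\otimes K_x\,\mu(dx)$ on $\cH$ is positive
and of trace class, with $\scapro{Cf}g_\cH=\scapro fg$. Elements of its
kernel vanish $\mu$-a.e., and we may assume $C\ne0$. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be its positive eigenvalues and $e_j$ the
corresponding $\cH$-orthonormal eigenfunctions. Put
\[ I_l:=\{j:2^{-l-1}<\lambda_j/\lambda_1\le2^{-l}\},\qquad
\Psi_l:=\{\lambda_j^{-1/2}e_j:j\in I_l\}. \]
These finite sets together form an orthonormal system in $L^2(\mu)$, and
\[ \sum_{\psi\in\Psi_l}\psi(x)^2
\le2^{l+1}\lambda_1^{-1}\sum_{j\in I_l}\scapro{K_x}{e_j}_\cH^2. \]
The last sum is the squared norm of a projection of $K_x$. These projections
tend to zero strongly as $l\to\infty$, hence uniformly on totally bounded
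sets. We may therefore take $\kappa_l=o(2^l)$, which gives $D_l=o(2^l)$. For
$f\in\cF$ we have $\sum_l2^l\norm{\Pi_lf}^2\le\lambda_1R^2$, whence
\[ \sup_{f\in\cF}\norm{f-P_mf}_*^2\le\lambda_1R^2\sup_{l>m}2^{-l}D_l\to0. \]
Theorem \ref{ThmGeneral} yields (i). For $\cF+\R$ we use Remark
\ref{RemConst}, noting that $\cF'$ lies in a ball for the kernel $K+1$, which
again satisfies (ii).

Now assume that (ii) fails. Then there is $c>0$ such that for every finite
set $A\subset\cD$ some $f\in\cF$ vanishes on $A$ and has $\norm f_\infty>c$.
Indeed, every $f\in\cF$ is the sum of its projection onto
$\mathrm{span}(K_x:x\in A)$ and an element of $\cF$ vanishing on $A$. Without
such a $c$, the class $\cF$ would thus be arbitrarily close to bounded
finite-dimensional sets. Choose inductively $x_j\in\cD$ and $f_j\in\cF$ with
$f_j(x_i)=0$ for $i<j$ and $\abs{f_j(x_j)}>c$. Let
$\mu=\sum_{j\ge1}2^{-j}\delta_{x_j}$. For $n=2^{j-2}$ we have
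$\mu(f_j\ne0)\le1/(2n)$ and $n\norm{f_j}^2\ge c^2/4$. Lemma \ref{LemTwo},
applied to a multiple of $f_j$, gives
$\delta(\E_n,\G_n)\ge(1\wedge\frac c{2\sigma})/30$ along this subsequence.
\end{proof}

For $s>d/2$ the space $H^s([0,1]^d)$ embeds compactly into $C([0,1]^d)$. This
proves the announced extension of the random design theorem of \citet{Reiss}.

\begin{corollary}\label{CorSob}
Let $s>d/2$ and $\cF\subset\{c+f:c\in\R,\ \norm f_{H^s([0,1]^d)}\le R\}$. Then
$\E_n$ and $\G_n$ are asymptotically equivalent for every probability measure
$\mu$ on $[0,1]^d$.
\end{corollary}

\noindent{\bf Discussion.} The design density may vanish or be unbounded, and
$\mu$ may be discrete or singular. By the Arzel\`a-Ascoli theorem, condition
(ii) holds for every continuous kernel on a compact metric space. Examples
are Sobolev balls on compact manifolds with $s>d/2$, and balls of mixed
smoothness above $1/2$. Additive functions with a fixed number of components
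of H\"older regularity above $1/2$ are covered as well. No rate can hold
uniformly in $\mu$ in Corollary \ref{CorSob}, as Lemma \ref{LemTwo} shows for
a Sobolev ball and a two-point design with one atom of mass $1/(2n)$.

\section{The exact order of the deficiencies}\label{SecExact}

\subsection{The general idea}

From now on $\cD=[0,1]^d$, and $\mu$ has a measurable density $p$ with
$0<p_-\le p\le p_+<\infty$. We fix $s>d/2$ and write $\alpha=s/d$.

\begin{definition}
We call $\cF$ a Sobolev class of regularity $s$ if, for some $R_0,R>0$, it
contains all $f\in C_c^\infty((0,1)^d)$ with $\norm f_{H^s(\R^d)}\le R_0$ and
is contained in $\{c+f:c\in\R,\ \norm f_{H^s([0,1]^d)}\le R\}$.
\end{definition}

Both the ordinary Sobolev balls and the periodic classes of \citet{Reiss} are
of this type.

The two deficiencies differ for the following reason. To first order, the
forward transition shifts the signal by $Tg$, which is centred over the
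design. Since the design is discarded, this shift affects the resulting
Gaussian mixture only to second order. The backward transition has to deliver
the design as well, and no such averaging takes place. Correspondingly, a
statistician who sees the design can make a more precise statement about the
regions that happened to receive more points. This observation will give the
lower bound.

For the second-order analysis we need a localised contraction. Let $V_l$
consist of the piecewise polynomials of degree at most $\lceil s\rceil$ on the
dyadic cubes of side $2^{-l}$. Put $V_{-1}=\{0\}$, $N_l=2^{ld}$ and
$W_l=V_l\ominus V_{l-1}$ in $L^2(\mu)$. The \emph{cells} $Q\in\cQ_l$ of level
$l\ge1$ are the dyadic cubes of side $2^{1-l}$, and $\cQ_0=\{\cD\}$. A cell
is always considered together with its level. For $Q\in\cQ_l$ the spaces
\[ A_Q:={\bf1}_QV_{l-1},\qquad B_Q:={\bf1}_QV_l,\qquad W_Q:=B_Q\ominus A_Q \]
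have bounded dimension, and $W_l=\bigoplus_{Q\in\cQ_l}W_Q$. We let $\Psi_l$
be a union of orthonormal bases of the $W_Q$, a weighted version of the
multiwavelets of \citet{Alpert}. Scaling and $p\ge p_-$ give
\begin{equation}\label{EqSup}
\norm\phi_\infty^2\lesssim N_l\norm\phi^2,\qquad\phi\in V_l.
\end{equation}
In particular we may take $\kappa_l\sim N_l$, so that $D_l\sim N_l$. We also
use the classical estimate
$\inf_{\phi\in V_l}\norm{f-\phi}_{L^2(dx)}\lesssim2^{-ls}\norm f_{H^s}$
\citep{DS}. With $p\le p_+$ it shows that on a ball of $H^s([0,1]^d)$, for
some constant $C_0$,
\begin{equation}\label{EqJackson}
\norm{\Pi_lf}\le C_0N_l^{-\alpha},\qquad l\ge0.
\end{equation}

We orthogonalise cell by cell, as \citet{BCLZ} do for the Haar system. Let
$O_Q$ be the orthogonal projection of $\R^n$ onto $(SA_Q)^\perp$ and set
\begin{equation}\label{EqU}
M_Q:=O_QS|_{W_Q},\qquad U_Q:=2(\Id+M_Q^*M_Q)^{-1}M_Q^*,\qquad
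\tilde U:=\sum_{l\le L}\sum_{Q\in\cQ_l}U_Q.
\end{equation}
For $Q\in\cQ_l$ the range of $M_Q$ lies in $SB_Q\subset SV_l$. Its vectors
are supported on $\{i:X_i\in Q\}$ and orthogonal to $SA_Q$, hence to
$SV_{l-1}$. The ranges of the different $M_Q$ are therefore mutually
orthogonal. Each $U_Q:\R^n\to W_Q$ is a contraction, because $2x\le1+x^2$,
and it vanishes on the orthogonal complement of the range of $M_Q$. Thus
$\tilde U:\R^n\to V_L$ is a contraction.

\subsection{The main result}

\begin{theorem}\label{ThmExact}
Let $\cF$ be a Sobolev class of regularity $s>d/2$ and let the design density
be bounded above and below. Then, as $n\to\infty$,
\begin{equation}\label{EqBack}
\Delta(\E_n,\G_n)\sim\delta(\G_n,\E_n)\sim n^{(d-2s)/(2d+4s)},
\end{equation}
whereas
\begin{equation}\label{EqForth}
\delta(\E_n,\G_n)\sim
\begin{cases}
n^{1/2-s/d},&d/2<s<d,\\
n^{(d-4s)/(2d+4s)},&s>d.
\end{cases}
\end{equation}
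For $s=d$ we have $n^{-1/2}\lesssim\delta(\E_n,\G_n)\lesssim n^{-1/2+\eps}$
for every $\eps>0$.
\end{theorem}

\begin{remark}
The rate in \eqref{EqForth} is always polynomially smaller than that in
\eqref{EqBack}. For $d=1$ and $s=2$, for instance, they are $n^{-7/10}$ and
$n^{-3/10}$. It is \eqref{EqForth} that governs the loss in risk when a white
noise procedure is applied to regression data. For $s<d$ it coincides with
the bound of \citet{Reiss} for the equidistant grid, so that the randomness
of the design costs nothing in order in this direction.
\end{remark}

\begin{proof}
Put $k_n=n^{1/(2\alpha+1)}$. The rate in \eqref{EqBack} equals
$k_n/\sqrt n$, and the rates in \eqref{EqForth} equal $n^{1/2-\alpha}$ and
$k_n^{3/2}/n$. All rates claimed are at least $1/n$. By Remark \ref{RemConst}
it suffices to prove the upper bounds for balls of $H^s([0,1]^d)$.

\medskip\noindent{\bf Upper bound for $\Delta$.} By \eqref{EqJackson} we have
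$\norm{f-P_mf}_*^2\lesssim N_m^{1-2\alpha}$. Theorem \ref{ThmGeneral} with
$N_m\sim k_n$ gives
$\Delta(\E_n,\G_n)\lesssim k_n^{1/2-\alpha}+k_n/\sqrt n=2k_n/\sqrt n$.

\medskip\noindent{\bf Upper bound for $\delta(\E_n,\G_n)$.} Let $L$ be
maximal with $N_L\le n$. Consider a function $g$ with
\begin{equation}\label{EqG}
\norm{\Pi_lg}\le2C_0N_l^{-\alpha},\quad l\ge0,\qquad\text{and put}\quad
\theta_l:=\sigma^{-1}\sqrt n\,(\scapro g\psi)_{\psi\in\Psi_l}.
\end{equation}
The forward transition based on $\tilde U$ produces the drift $\tilde USg$
plus a white noise that is independent of the design. We replace this drift
successively by $\tilde USP_Lg$, by $P_Lg+TP_Lg$, by $P_Lg$ and by $g$, with
$T$ from \eqref{EqT}. By \eqref{EqTV}, the first and the last step cost
$\lesssim\sqrt n\norm{g-P_Lg}\lesssim n^{1/2-\alpha}$ in total variation. The
second step is bounded by \eqref{EqTV} and Proposition \ref{PropLin} below,
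and the third by Proposition \ref{PropMix} below. For large $n$ the error at
$g$ is therefore
\begin{equation}\label{EqOmega}
\omega(g)\lesssim n^{1/2-\alpha}
+\frac1n\sum_{l\le L}N_l\big(\abs{\theta_l}+\abs{\theta_l}_4^2\big).
\end{equation}

We use \eqref{EqOmega} for the sample sizes $n_1,n_2\sim n$ in Lemma
\ref{LemSplit}, with the estimators of Proposition \ref{PropPilot} below for
a parameter $\gamma\in(0,1]$. Write $b_l=\sqrt nN_l^{-\alpha}$ and
$r_l=E[\abs{\theta_l}+\abs{\theta_l}_4^2]$ for $g=f-\hat f$. That proposition
gives
\[ r_l\lesssim N_l^{1/2},\qquad r_l\lesssim b_l^{1-\gamma}N_l^{\gamma/2},
\qquad\text{and}\quad r_l\lesssim b_l\ \text{ if }b_l\le1. \]

Let $\alpha>1$ and choose $\gamma$ so small that
$1-\alpha(1-\gamma)+\gamma/2<0$. By the first bound, the levels with
$N_l\le k_n$ contribute $\lesssim k_n^{3/2}$ to $\sum_lN_lr_l$. On the other
levels we use the second bound. The terms then decay geometrically, starting
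from the order $k_n^{3/2}$, because $\sqrt nk_n^{-\alpha}=k_n^{1/2}$. Since
$n^{1/2-\alpha}\le k_n^{3/2}/n$ for $\alpha\ge1$, we obtain
$\delta(\E_n,\G_n)\lesssim k_n^{3/2}/n$.

Let $\alpha<1$ and choose $\gamma=2(1-\alpha)(2\alpha-1)$. We use the second
bound if $b_l\ge1$, that is $N_l\le n^{1/(2\alpha)}$, and the third bound
otherwise:
\[ \sum_{l\le L}N_lr_l\lesssim
\sqrt n\sum_{N_l\le n^{1/(2\alpha)}}N_l^{1-\alpha+\gamma/2}
+\sqrt n\sum_{N_l\le n}N_l^{1-\alpha}\lesssim n^{3/2-\alpha}. \]
Hence $\delta(\E_n,\G_n)\lesssim n^{1/2-\alpha}$. The upper bound for $s=d$
follows by embedding into balls of slightly lower regularity.

\medskip\noindent{\bf A single bump.} Let $k^{1/d}$ be an even integer and
divide $\cD$ into $k$ congruent cubes. Place in each of them a rescaled copy
$\eta_j$ of a fixed non-zero function in $C_c^\infty((0,1)^d)$, normalised by
$\norm{\eta_j}=1$. Then
\begin{equation}\label{EqBump}
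\norm{\eta_j}_\infty^2\lesssim k,\qquad\mu(\eta_j\ne0)\le p_+/k,\qquad
\Big\lVert\sum_jc_j\eta_j\Big\rVert_{H^s(\R^d)}\lesssim k^\alpha\abs c.
\end{equation}
The last bound follows by scaling for integer orders, and then for all orders
by the interpolation inequality. Take $k\sim n$ with $k\ge2p_+n$, and let $f$
be a small multiple of $n^{-\alpha}\eta_1$. Lemma \ref{LemTwo} yields
$\delta(\E_n,\G_n)\gtrsim n^{1/2-\alpha}$.

\medskip\noindent{\bf A Bayesian decision problem.} Like \citet{RSH}, we
obtain the remaining bounds by comparing Bayes risks under a product prior.
Let
\[ f=\sigma n^{-1/2}\sum_{j=1}^k\beta_j\eta_j,\qquad\beta\sim N(0,\Id_k). \]
Choose $k\sim k_n$ with so small a constant that, by \eqref{EqBump},
$f\in\cF$ whenever $\abs\beta^2\le4k$. This event has probability at least
$1-e^{-k/2}$. Note that $k\to\infty$ and $k/\sqrt n\to0$.

Fix $m\le k$. An action consists of a set $J\subset\{1,\ldots,k\}$ of size
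$m$ and an axis-parallel ellipsoid in $\R^J$ that has the volume of a ball of
radius $\sqrt{m/2}$. The gain is one if the ellipsoid contains
$(\beta_j)_{j\in J}$ and zero otherwise. Let $\pi_\E$ and $\pi_\G$ be the
maximal expected gains in $\E_n$ and $\G_n$. Conditioning the prior on
$\{\abs\beta^2\le4k\}$ changes each of them by at most $e^{-k/2}$. Since a
transition transfers any decision rule up to its error,
\begin{equation}\label{EqGain}
\delta(\G_n,\E_n)\ge\pi_\E-\pi_\G-2e^{-k/2},\qquad
\delta(\E_n,\G_n)\ge\pi_\G-\pi_\E-2e^{-k/2}.
\end{equation}

In both experiments the $\beta_j$ are a posteriori independent and Gaussian.
Their posterior variance is $1/2$ in $\G_n$. In $\E_n$ it is $1/(2+2x_j)$,
where
\[ x_j:=\tfrac12\nu_n(\eta_j^2)\ge-\tfrac12. \]
Among all sets of a given volume, the centred ball has the largest standard
Gaussian measure. Standardising the posterior law, we therefore find
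\[ \pi_\G=H_m(0),\qquad\pi_\E=E\Big[\max_JH_m(a_J)\Big],\qquad
a_J:=\frac1m\sum_{j\in J}\log(1+x_j), \]
where $H_m(a):=P(\chi_m^2\le me^a)$. By Lemma \ref{LemChi} below,
\begin{equation}\label{EqH}
\abs{H_m(a)-H_m(0)-c_ma}\lesssim ma^2\quad\text{for all }a\in\R,
\qquad c_m\sim\sqrt m.
\end{equation}
From \eqref{EqBump} and the Cauchy-Schwarz inequality we get
$\int\eta_j^4\,d\mu\sim k$. The supports are disjoint, so this and
\eqref{EqMom} below show that each of the variables $x=x_j$ and
$x=x_i-x_j$, $i\ne j$, satisfies
\begin{equation}\label{EqX}
Ex=0,\qquad Ex^2\sim k/n,\qquad Ex^4\lesssim(k/n)^2.
\end{equation}
By H\"older's inequality,
$E\abs x\ge(Ex^2)^{3/2}(Ex^4)^{-1/2}\gtrsim\sqrt{k/n}$. In the next two steps
$c$ and $C$ denote positive constants.

\medskip\noindent{\bf Lower bound for $\delta(\G_n,\E_n)$.} Take $m=k/2$. Let
$J$ contain from each pair $\{2i-1,2i\}$ an index with the larger value of
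$x_j$. For $x\ge-1/2$ we have $\log(1+x)\ge x-x^2$ and
$\abs{\log(1+x)}\le2\abs x$. Together with \eqref{EqX} and
$E[x_i\vee x_j]=\frac12E\abs{x_i-x_j}$ this gives
\[ Ea_J\ge c\sqrt{k/n}-Ck/n,\qquad Ea_J^2\lesssim k/n. \]
By \eqref{EqH}, $\pi_\E-\pi_\G\ge ck/\sqrt n-Ck^2/n$. As $k/\sqrt n\to0$,
\eqref{EqGain} yields $\delta(\G_n,\E_n)\gtrsim k_n/\sqrt n$.

\medskip\noindent{\bf Lower bound for $\delta(\E_n,\G_n)$.} Take $m=k$, so
that $J=\{1,\ldots,k\}$. The inequality
$\log(1+x)\le x-\frac18(x^2\wedge1)$ gives $a_J\le a'-a''$ with
\[ a':=\frac1k\sum_jx_j,\qquad a'':=\frac1{8k}\sum_j(x_j^2\wedge1). \]
The function $k^{-1}\sum_j\eta_j^2$ is bounded by a constant, so $Ea'=0$ and
$E(a')^2\lesssim1/n$. From $x^2-x^4\le x^2\wedge1\le x^2$ and \eqref{EqX} we
get $Ea''\gtrsim k/n$ and $E(a'')^2\lesssim(k/n)^2$. Since $H_k$ is
increasing, \eqref{EqH} shows that
\[ \pi_\G-\pi_\E\ge c\,\frac{k^{3/2}}n-C\Big(\frac kn+\frac{k^3}{n^2}\Big)
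\gtrsim\frac{k^{3/2}}n. \]
By \eqref{EqGain}, $\delta(\E_n,\G_n)\gtrsim k_n^{3/2}/n$. Together with the
bound from the single bump, this completes the proof.
\end{proof}

\subsection{Technical results}

We keep the notation of the preceding proof. Expanding the product of the
sums shows that, for bounded $a$ and square-integrable $b$,
\begin{equation}\label{EqMom}
E[\nu_n(a)^2\nu_n(b)^2]
\le\big(3n^{-2}\norm a^2+4n^{-3}\norm a_\infty^2\big)\norm b^2.
\end{equation}

\begin{proposition}\label{PropLin}
For $N_L\le n$ and $g\in V_L$, the operators in \eqref{EqT} and \eqref{EqU}
satisfy
\[ E\norm{\tilde USg-g-Tg}^2\lesssim n^{-2}\sum_{l\le L}N_l^2\norm{\Pi_lg}^2.\]
\end{proposition}

\begin{proof}
Fix $Q\in\cQ_l$ with $l\le L$. Let $r_Q$ be the component of
$\tilde USg-g-Tg$ in $W_Q$. Put $h={\bf1}_Q(g-P_{l-1}g)$, where $P_{-1}=0$,
and let $w$ be the projection of $g$ onto $W_Q$. Then $h\perp A_Q$, the
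projection of $h$ onto $W_Q$ is $w$, and $U_QSg=U_QSh$. Define the operator
$\Gamma$ on $B_Q$ and the element $v\in B_Q$ by
\[ \scapro{\Gamma\phi}{\phi'}=\nu_n(\phi\phi'),\qquad
\scapro v\phi=\nu_n(\phi h),\qquad\phi,\phi'\in B_Q, \]
and let $\rho$ be the operator norm of $\Gamma$. We index blocks by $0$ for
$A_Q$ and by $1$ for $W_Q$. Since ${\bf1}_Qu_l=h-w/2$, the component of $Tg$
in $W_Q$ is $v_1-\frac12\Gamma_{11}w$. Thus
\[ r_Q=U_QSh-w-v_1+\tfrac12\Gamma_{11}w. \]

If $\rho\le1/2$, the normal equations for the projection onto $SA_Q$ give
\begin{align*}
M_Q^*M_Q&=\Id+\Gamma_{11}-\Gamma_{10}(\Id+\Gamma_{00})^{-1}\Gamma_{01},\\
M_Q^*Sh&=w+v_1-\Gamma_{10}(\Id+\Gamma_{00})^{-1}v_0.
\end{align*}
Hence $2(\Id+M_Q^*M_Q)^{-1}=\Id-\frac12\Gamma_{11}+O(\rho^2)$ and
$M_Q^*Sh=w+v_1+O(\rho\norm v)$. Multiplying, we obtain
$\norm{r_Q}\lesssim\rho\norm v+\rho^2\norm w$. If $\rho>1/2$, we use
$\norm{U_Q}\le1$ to get
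$\norm{r_Q}\le\abs{Sh}+\norm v+(1+\rho/2)\norm w$. In both cases
\[ \norm{r_Q}^2\lesssim\rho^2\norm v^2+\rho^4(\norm h^2+\abs{Sh}^2). \]

Let $\phi,\phi'$ run through an orthonormal basis of $B_Q$, which has bounded
size. Then $\rho^2\le\sum\nu_n(\phi\phi')^2$ and
$\norm v^2=\sum\nu_n(\phi h)^2$. By \eqref{EqSup},
\[ \norm{\phi\phi'}_\infty\lesssim N_l,\qquad
\norm{\phi\phi'}^2\lesssim N_l,\qquad\norm{\phi h}^2\lesssim N_l\norm h^2. \]
As $N_l\le n$, \eqref{EqMom} yields $E\rho^4\lesssim(N_l/n)^2$ and
$E[\rho^2\norm v^2]\lesssim(N_l/n)^2\norm h^2$. The point $X_1$ contributes
only $O(N_l/n)$ to $\nu_n(\phi\phi')$, so that also
$E[\rho^4\,|\,X_1]\lesssim(N_l/n)^2$. By symmetry,
\[ E[\rho^4\abs{Sh}^2]=E[\rho^4h(X_1)^2]\lesssim(N_l/n)^2\norm h^2. \]
Summing $E\norm{r_Q}^2\lesssim(N_l/n)^2\norm h^2$ over all cells gives the
bound $n^{-2}\sum_lN_l^2\sum_{j\ge l}\norm{\Pi_jg}^2$. The assertion follows
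from $\sum_{l\le j}N_l^2\lesssim N_j^2$.
\end{proof}

\begin{proposition}\label{PropMix}
Let $N_L\le n$, let $g$ satisfy \eqref{EqG}, and let $\xi$ be a standard
Gaussian vector in $V_L$, independent of the design. For all $n$ beyond a
threshold not depending on $g$, the laws of $\sigma^{-1}\sqrt n\,TP_Lg+\xi$
and $\xi$ are at total variation distance
$\lesssim n^{-1}\sum_{l\le L}N_l\abs{\theta_l}_4^2$.
\end{proposition}

\begin{proof}
Form the functions $u_l$ in \eqref{EqT} from $\sigma^{-1}\sqrt nP_Lg$ and put
\[ t(x):=\sum_{l\le L}u_l(x)\sum_{\psi\in\Psi_l}\psi(x)\psi\in V_L,\qquad
\zeta_i:=n^{-1}\big(t(X_i)-E[t(X_i)]\big). \]
The shift equals $\zeta_1+\cdots+\zeta_n$, a sum of i.i.d.\ centred vectors.
By \eqref{EqSup} and \eqref{EqG},
$\norm{u_l}_\infty\lesssim\sqrt nN_l^{1/2-\alpha}$. Hence
$\norm{\zeta_i}^2\lesssim n^{-1}\sum_{l\le L}N_l^{2-2\alpha}$, which tends to
zero because $\alpha>1/2$. We may thus assume $\norm{\zeta_i}\le1$.

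Adding an independent vector does not increase total variation. Removing the
$\zeta_i$ one at a time, we see that the distance in question is at most $n$
times the distance between the laws of $\zeta_1+\xi$ and $\xi$. By the usual
computation for Gaussian mixtures \citep{IS}, the $\chi^2$-divergence of
these laws is
\[ E[e^{\scapro{\zeta_1}{\zeta_2}}]-1\le E[\scapro{\zeta_1}{\zeta_2}^2]
=\norm{E[\zeta_1\otimes\zeta_1]}_{HS}^2. \]
Here we used $e^x\le1+x+x^2$ for $\abs x\le1$ and $E\zeta_1=0$. Moreover,
$0\le E[\zeta_1\otimes\zeta_1]\le n^{-2}E[t(X_1)\otimes t(X_1)]$ as
operators. The distance in question is therefore at most
$n^{-1}E[\scapro{t(X_1)}{t(X_2)}^2]^{1/2}$.

The kernel $\sum_{\psi\in\Psi_l}\psi(x)\psi(y)$ is $O(N_l)$ and vanishes
unless $x$ and $y$ lie in the same cell of level $l$. Minkowski's inequality
gives
\[ E[\scapro{t(X_1)}{t(X_2)}^2]^{1/2}\lesssim
\sum_{l\le L}N_l\Big(\sum_{Q\in\cQ_l}\Big(\int_Qu_l^2\,d\mu\Big)^2\Big)^{1/2}.\]
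The integral over $Q$ is at most the sum of the squared entries of
$\theta_j$, $l\le j\le L$, that belong to basis functions supported in $Q$.
On level $j$ there are $O(N_j/N_l)$ of them. By the inequalities of Minkowski
and Cauchy-Schwarz, the right-hand side is
\[ \lesssim\sum_{l\le L}N_l\sum_{l\le j\le L}(N_j/N_l)^{1/2}\abs{\theta_j}_4^2
\lesssim\sum_{j\le L}N_j\abs{\theta_j}_4^2.\qedhere \]
\end{proof}

\begin{proposition}\label{PropPilot}
Let $\gamma\in(0,1]$ and $n'\sim n$. In each of $\E_{n'}$ and $\G_{n'}$ there
is an estimator $\hat f$ such that, uniformly over a ball of $H^s([0,1]^d)$,
the function $g=f-\hat f$ always satisfies \eqref{EqG} and, for $N_l\le n$,
\[ \abs{\theta_l}_4\le\abs{\theta_l}\lesssim b_l,\qquad
E[\abs{\theta_l}+\abs{\theta_l}_4^2]\lesssim
N_l^{1/2}\wedge b_l^{1-\gamma}N_l^{\gamma/2}. \]
\end{proposition}

\begin{proof}
Put $q=2+2/\gamma\ge4$ and $y_l=(\scapro f\psi)_{\psi\in\Psi_l}$. Let
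$\tilde y_l$ have the entries $(n')^{-1}\sum_iY_i\psi(X_i)$ or $Z(\psi)$,
respectively. The inequality of \citet{Rosenthal} states that i.i.d.\ centred
variables $z_i$ satisfy
$E\abs{\sum_{i\le n}z_i}^q\le C_q((nEz_1^2)^{q/2}+nE\abs{z_1}^q)$. The
functions $f$ are uniformly bounded, and
$\int\abs\psi^q\,d\mu\lesssim N_l^{q/2-1}$ by \eqref{EqSup}. For $N_l\le n$,
each entry of $\sqrt n(\tilde y_l-y_l)$ therefore has a bounded $q$-th moment
in $\E_{n'}$. In $\G_{n'}$ this is obvious.

Let $\hat y_l$ be the unique minimiser of $\abs{\tilde y_l-y}_q$ over the ball
$\{\abs y\le C_0N_l^{-\alpha}\}$, which contains $y_l$ by \eqref{EqJackson}.
Let $\hat f$ have the coefficients $\hat y_l$ for $N_l\le n$ and zero beyond.
Then \eqref{EqG} holds, and so $\abs{\theta_l}\lesssim b_l$. Moreover,
$\abs{\hat y_l-y_l}_q\le2\abs{\tilde y_l-y_l}_q$ gives
$E\abs{\theta_l}_q^q\lesssim N_l$. Since $\theta_l$ has $O(N_l)$ entries,
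H\"older's inequality yields
$E\abs{\theta_l}+E\abs{\theta_l}_4^2\lesssim N_l^{1/2}$. Finally,
\[ E\abs{\theta_l}\lesssim b_l\wedge N_l^{1/2}\le b_l^{1-\gamma}N_l^{\gamma/2},
\qquad
E\abs{\theta_l}_4^2\le E\big[\abs{\theta_l}^{1-\gamma}
\abs{\theta_l}_q^{q\gamma/2}\big]\lesssim b_l^{1-\gamma}N_l^{\gamma/2}, \]
where the second estimate uses H\"older's inequality with
$2(1-\gamma)+q\gamma=4$, and then Jensen's inequality.
\end{proof}

\begin{lemma}\label{LemChi}
The function $H_m(a)=P(\chi_m^2\le me^a)$ satisfies \eqref{EqH}, uniformly in
$m\ge1$.
\end{lemma}

\begin{proof}
With $y=e^a-1-a\ge0$, a change of variables in the $\chi^2$-density gives
\[ H_m'(a)=c_me^{-my/2},\qquad
c_m=\frac{(m/2)^{m/2}e^{-m/2}}{\Gamma(m/2)}, \]
and $c_m\sim\sqrt m$ by Stirling's formula. Since
$\abs{e^a-1}\lesssim\sqrt y+y$ for all $a\in\R$,
\[ \abs{H_m''(a)}=\tfrac m2\abs{e^a-1}H_m'(a)
\lesssim m^{3/2}(\sqrt y+y)e^{-my/2}\lesssim m. \]
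Taylor's formula completes the proof.
\end{proof}

\end{document}
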